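\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A sharp remainder in the logarithmic minimization property of the unitary polar factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

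\begin{document}
\maketitle

\begin{abstract}
Let $Z=U_pH$ be the polar decomposition of an invertible complex matrix. It is known that $Q=U_p$ minimizes $\norm{\Log Q^*Z}$ and $\norm{\sym\Log Q^*Z}$ over the unitary group in every unitarily invariant norm. We determine the price of choosing another $Q$. For every dimension, every unitarily invariant norm and every matrix logarithm we prove that $\norm{\skw\Log Q^*Z}\ge\norm{\log Q^*U_p}$. This follows from a majorization theorem for the unitary factor of a matrix exponential, a companion to the Bernstein--Cohen theorem on its singular values. In the Frobenius norm it gives
\[
 \norm{\Log Q^*Z}_F^2\ \ge\ \norm{\log H}_F^2+\norm{\log Q^*U_p}_F^2 ,
\]
and equality is attained for every $Z$ and every prescribed spectrum of $Q^*U_p$. We also find sharp remainders for the Hermitian part in the Frobenius norm, for the Schatten norms and, when the angles of $Q^*U_p$ are at most $2$, for the spectral norm. Finally, we decide for each $Z$ and each unitarily invariant norm whether $U_p$ is the only minimizer of $\norm{\Log Q^*Z}$.
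\end{abstract}

\section{Introduction}
An invertible matrix $Z\in\C^{n\times n}$ factors uniquely as
\[
 Z=U_p\,H
\]
with $U_p$ unitary and $H=\sqrt{Z^*Z}$ positive definite. By a theorem of Fan and Hoffman \cite{FH}, no unitary matrix is closer to $Z$ than $U_p$, whichever unitarily invariant norm is used. Motivated by strain measures in nonlinear elasticity, Neff, Nakatsukasa and Fischle \cite{NNF} found a logarithmic version of this fact:
\begin{equation}\label{known}
 \min_{Q\in\U(n)}\norm{\Log Q^*Z}=\min_{Q\in\U(n)}\norm{\sym\Log Q^*Z}=\norm{\log H}.
\end{equation}
The minima run over all logarithms as well as over $Q$. They proved \eqref{known} for the spectral norm, and for the Frobenius norm when $n\le3$. Lankeit, Neff and Nakatsukasa \cite{LNN} extended it to all $n$ and all unitarily invariant norms, and to weighted sums of the norms of the Hermitian and skew-Hermitian parts. They also showed that only $U_p$ is a minimizer for all these norms at once. The sum of squared logarithms inequality used in \cite{NNF} has since been proved in all dimensions \cite{BNST}, and the associated geodesic problem is solved in \cite{NEM}.

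The proofs of \eqref{known} discard the skew-Hermitian part of the logarithm, and the resulting lower bound does not depend on $Q$. For a complex number $z\neq0$ one knows more:
\begin{equation}\label{scalar}
 \abs{\Log(e^{-i\vartheta}z)}^2\ \ge\ (\log\abs z)^2+\dist(\vartheta-\arg z,\,2\pi\mathbb Z)^2 .
\end{equation}
Our aim is to recover the second term for matrices.

\subsection{The minimization problem and results}
Throughout, $Q\in\U(n)$ and
\begin{equation}\label{setting}
 R:=Q^*U_p,\qquad X\in\C^{n\times n}\ \text{ is any solution of }\ \exp X=Q^*Z=RH .
\end{equation}
We write $\log R$ for the logarithm of $R$ with eigenvalues in $i(-\pi,\pi]$. Thus $\norm{\log R}_F$ is the geodesic distance from $Q$ to $U_p$ in $\U(n)$. For $R_0\in\U(n)$ let $\mathcal C(R_0)$ be the set of those $Q$ for which $Q^*U_p$ is unitarily similar to $R_0$. These classes partition $\U(n)$, and $\mathcal C(I)=\{U_p\}$. The main result solves the weighted minimization problem on each class separately.

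\begin{theorem}\label{thm:main}
In the setting \eqref{setting} there is a Hermitian matrix $L$ such that
\begin{equation}\label{phase}
 R=\exp(iL)\qquad\text{and}\qquad L\prec -i\skw X ,
\end{equation}
where $\prec$ denotes majorization of the eigenvalues. For every unitarily invariant norm,
\begin{equation}\label{two}
 \norm{\sym X}\ge\norm{\log H}\qquad\text{and}\qquad\norm{\skw X}\ge\norm{\log R}.
\end{equation}
Moreover, for all $\mu,\mu_c\ge0$ and all $R_0\in\U(n)$,
\begin{equation}\label{classmin}
 \min_{Q\in\mathcal C(R_0)}\Bigl(\mu\norm{\sym\Log Q^*Z}^2+\mu_c\norm{\skw\Log Q^*Z}^2\Bigr)
 =\mu\norm{\log H}^2+\mu_c\norm{\log R_0}^2 .
\end{equation}
\end{theorem}

The first inequality in \eqref{two} is the theorem of \cite{LNN}; the rest is new to our knowledge. For the Frobenius norm and $\mu=\mu_c=1$ we obtain the matrix form of \eqref{scalar},
\begin{equation}\label{pyth}
 \norm{\Log Q^*Z}_F^2\ \ge\ \norm{\log H}_F^2+\norm{\log Q^*U_p}_F^2 .
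\end{equation}
Corollary \ref{cor:schatten} extends this to the Schatten norms.

When $\mu_c=0$ the remainder in \eqref{classmin} disappears. It must, since every $R$ that commutes with $H$ is then optimal. The next theorem supplies the remainder for this case.

\begin{theorem}\label{thm:sym}
Suppose $H\ne I$, and let $\beta\in[0,\pi]$ be the angle between $\log H$ and $R(\log H)R^*$ in the Frobenius inner product. Then
\begin{equation}\label{arc}
 \norm{\sym X}_F\ \ge\ \frac{\beta/2}{\sin(\beta/2)}\,\norm{\log H}_F ,
\end{equation}
where the quotient is $1$ for $\beta=0$. Consequently, for every $H$,
\begin{equation}\label{twelve}
 \norm{\sym X}_F^2\ \ge\ \norm{\log H}_F^2+\tfrac1{12}\norm{R\log H-(\log H)R}_F^2 .
\end{equation}
For $n\geq2$, neither the function of $\beta$ nor the constant $\frac1{12}$ can be increased uniformly in $Z$.
\end{theorem}

Let $\alpha_1\ge\dots\ge\alpha_n$ be the numbers $\abs{\log\sigma_j(Z)}$ in decreasing order, and let $\vartheta_1\ge\dots\ge\vartheta_n$ be the absolute values of the principal arguments of the eigenvalues of $R$. In the spectral norm, large strains are paired with small angles.

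\begin{theorem}\label{thm:spec}
In the setting \eqref{setting},
\begin{equation}\label{pair}
 \norm X_2^2\ \ge\ \max_{1\le j\le n}\Bigl(\alpha_j^2+\min\{\vartheta_{n+1-j},2\}^2\Bigr).
\end{equation}
If $\vartheta_1\le2$, the right-hand side is the minimum of $\norm{\Log Q^*Z}_2^2$ over $\mathcal C(R)$.
\end{theorem}

The last result settles the uniqueness question of \cite{NNF} for each individual norm. Given a unitarily invariant norm, put $g(x)=\norm{\diag(x)}$ for $x\in\R^n$. The norm is \emph{strictly monotone} if $g(x)<g(y)$ whenever $0\le x\le y$ entrywise and $x\ne y$.

\begin{theorem}\label{thm:unique}
The polar factor $U_p$ is the only minimizer of $\norm{\Log Q^*Z}$ over $\U(n)$ if and only if
\begin{equation}\label{crit}
 g(\alpha_1,\dots,\alpha_{n-1},\alpha_n+\varepsilon)>g(\alpha_1,\dots,\alpha_n)\qquad\text{for all }\varepsilon>0 .
\end{equation}
It is the only minimizer for every $Z$ if and only if the norm is strictly monotone.
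\end{theorem}

Section \ref{sec:prelude} looks at $2\times2$ matrices and shows that the most obvious matrix version of \eqref{scalar} is false. Section \ref{sec:prep} prepares two tools, and Section \ref{sec:min} proves Theorems \ref{thm:main}--\ref{thm:spec}. The real case and uniqueness are the subjects of Sections \ref{sec:real} and \ref{sec:unique}.

\medskip
\emph{Notation.} We put $\sym X=\frac12(X+X^*)$, $\skw X=\frac12(X-X^*)$ and $\ip XY=\tr(X^*Y)$. The singular values are $\sigma_1(X)\ge\dots\ge\sigma_n(X)$. The spectral, Frobenius and Schatten norms are $\norm\cdot_2$, $\norm\cdot_F$ and $\norm\cdot_{S_p}$, while $\norm\cdot$ is an arbitrary unitarily invariant norm. The entrywise product is $\circ$. For Hermitian matrices, $Y\le K$ means that $K-Y$ is positive semidefinite. We write $\Log$ for an arbitrary logarithm and $\log$ for the principal one.

\subsection{Relation to earlier work}
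The proof of \eqref{known} in \cite{LNN} rests on Cohen's extension \cite{Cohen} of Bernstein's trace inequality \cite{Bernstein}, which in our notation says that $\log H\prec\sym X$. Relation \eqref{phase} is its counterpart for the other polar factor. The eigenvalues of the unitary polar factor have been compared with the eigenvalues and the numerical range of the matrix itself, for matrices whose numerical range omits the origin \cite{HS,WCKQ}. Here the comparison is with a logarithm, and there is no restriction on the matrix.

Several ideas in our proofs are borrowed. Lemma \ref{lem:path} is a continuous form of the eigenvalue inequalities for products of unitary matrices \cite{NS,Thompson}. Averaging a matrix that commutes with $RH$ by means of powers of $H$ is familiar from the Aluthge transform \cite{Okubo,ZFW}. Formula \eqref{dS} below is the usual route to the exponential metric increasing property \cite[Ch.~6]{BhatiaPD}, and Section \ref{sec:spec} uses the Poisson kernel from a standard proof of von Neumann's inequality \cite{Paulsen}. The main new step is formula \eqref{dR}.

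\section{Prelude in two dimensions}\label{sec:prelude}
Let
\[
 D=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad X=sD+aJ ,
\]
with $\abs a<s$, and put $r=\sqrt{s^2-a^2}$. Then $\exp X=(\cosh r)I+\frac{\sinh r}{r}X$. Its unitary polar factor is $\exp(\vartheta J)$, where $\abs\vartheta<\pi/2$ and
\[
 \tan\vartheta=a\,\frac{\tanh r}{r}.
\]
Hence $\abs\vartheta\le\abs a$: the stretch $sD$ damps the rotation generated by $aJ$. Theorem \ref{thm:main} says that this damping is a general phenomenon.

Since $\log H+\log R$ has Hermitian part $\log H$ and skew-Hermitian part $\log R$, inequality \eqref{pyth} can be written as
\begin{equation}\label{additive}
 \norm{\Log(RH)}_F\ge\norm{\log H+\log R}_F .
\end{equation}
It is tempting to expect \eqref{additive} in every unitarily invariant norm. This is false.

\begin{proposition}\label{prop:false}
For $n=2$, inequality \eqref{additive} fails in the spectral norm and in every Schatten norm with $p>2$.
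\end{proposition}

\begin{proof}
Take $H=\exp D$ and $R_\varepsilon=\exp((\pi-\varepsilon)J)=-\exp(-\varepsilon J)$. For small $\varepsilon>0$ the matrix $X_\varepsilon=i\pi I+\log(\exp(-\varepsilon J)H)$ is a logarithm of $R_\varepsilon H$. As $\varepsilon\to0$,
\[
 X_\varepsilon\to D+i\pi I,\qquad \log H+\log R_\varepsilon\to D+\pi J .
\]
Both singular values of the first limit equal $\sqrt{\pi^2+1}$, and those of the second are $\pi\pm1$. Now $\pi+1>\sqrt{\pi^2+1}$, and $(\pi+1)^p+(\pi-1)^p>2(\pi^2+1)^{p/2}$ for $p>2$ by strict convexity of $t\mapsto t^{p/2}$.
\end{proof}

For this reason Theorem \ref{thm:main} treats the two parts of the logarithm separately, and the spectral norm needs an argument of its own.

\section{Preparation for the general matrix setting}\label{sec:prep}

\subsection{Majorization}
For Hermitian $Y$ and $K$, the relation $Y\prec K$ means that $\tr Y=\tr K$ and that, for each $k$, the sum of the $k$ largest eigenvalues of $Y$ is at most the corresponding sum for $K$. By Ky Fan's principle, the sum for $Y$ equals
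\begin{equation}\label{fan}
 \max\{\tr(PY):\ 0\le P\le I,\ \tr P=k\}.
\end{equation}
We use three standard facts; see \cite[Chs.~II--IV]{Bhatia} and \cite{BS}.
\begin{enumerate}
\item[(M1)] The set $\{Y:Y\prec K\}$ is closed, convex and invariant under unitary similarity.
\item[(M2)] If $\Gamma$ is real and positive semidefinite with unit diagonal, then $\Gamma\circ Y\prec Y$. For $\Gamma=I$ this says that the diagonal part of $Y$ is majorized by $Y$.
\item[(M3)] If $Y\prec K$, then $\norm Y\le\norm K$ for every unitarily invariant norm.
\end{enumerate}
For (M2), note that $\tr(P(\Gamma\circ Y))=\tr((\Gamma\circ P)Y)$, and that $\Gamma\circ P$ is admissible in \eqref{fan} whenever $P$ is.

\subsection{Paths of unitary matrices}
\begin{lemma}\label{lem:path}
Let $R_t\in\U(n)$ be real analytic in $t\in\R$, with $R_0=I$. Suppose that $K$ is Hermitian and $-iR_t^*\dot R_t\prec K$ for $0\le t\le1$. Then $R_1=\exp(iL)$ for a Hermitian matrix $L\prec K$.
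\end{lemma}

\begin{proof}
Near any parameter value we can choose a branch of the logarithm whose cut avoids the spectrum, and so write $R_t$ as the exponential of $i$ times an analytic Hermitian matrix. By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, an analytic Hermitian family has analytic eigenvalues and an analytic orthonormal basis of eigenvectors. Hence $[0,1]$ splits into finitely many closed intervals on each of which
\[
 R_tv_j(t)=e^{i\theta_j(t)}v_j(t),\qquad j=1,\dots,n,
\]
with analytic real $\theta_j$ and analytic orthonormal $v_j$. After relabelling and adding multiples of $2\pi$, the $\theta_j$ are continuous on $[0,1]$ and vanish at $0$.

Differentiating $v_j^*R_tv_j=e^{i\theta_j}$ and using $v_j^*v_j=1$ gives $\dot\theta_j=v_j^*(-iR_t^*\dot R_t)v_j$. Thus $\diag(\dot\theta_j(t))\prec K$ by (M2). Integrating and using (M1), we find $\diag(\theta_j(1))\prec K$. Take $L=\sum_j\theta_j(1)v_j(1)v_j(1)^*$.
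\end{proof}

\section{Minimizing $\norm{\Log Q^*Z}$ with a remainder}\label{sec:min}
Write $X=B+iK$ with $B$ and $K$ Hermitian, and consider the polar decompositions
\[
 \exp(tX)=R_tH_t,\qquad S_t:=\log H_t ,\qquad t\in\R.
\]
All three families are real analytic. They start at $R_0=I$, $S_0=0$ and pass through $R_1=R$, $S_1=\log H$. We never invert the exponential, so the branch to which $X$ belongs plays no role.

\begin{lemma}\label{lem:der}
Fix $t$ and choose an orthonormal basis in which $H_t=\diag(h_1,\dots,h_n)$. Put $\delta_{jk}=\log(h_j/h_k)$ and
\[
 \Gamma_{jk}=\frac{4h_jh_k}{(h_j+h_k)^2},\qquad \Delta_{jk}=\frac{\delta_{jk}}{\sinh\delta_{jk}}\quad(\Delta_{jk}=1\text{ if }h_j=h_k).
\]
Then
\begin{align}
 -iR_t^*\dot R_t&=\Gamma\circ\tfrac12\,(K+R_t^*KR_t),\label{dR}\\
 \dot S_t&=\Delta\circ(R_t^*BR_t).\label{dS}
\end{align}
In particular,
\begin{equation}\label{speeds}
 -iR_t^*\dot R_t\prec K,\qquad \dot S_t\prec B,\qquad
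 \ip{S_t}{\dot S_t}=\ip{S_t}{R_t^*BR_t}=\ip{S_t}{B}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=R_t^*\dot R_t$, which is skew-Hermitian. From $\frac{d}{dt}(R_tH_t)=R_tH_tX$ we get $\Omega H_t+\dot H_t=H_tX$. Subtracting the adjoint gives
\begin{equation}\label{lyap}
 \Omega H_t+H_t\Omega=H_tX-X^*H_t .
\end{equation}
Next we use that $X$ commutes with $R_tH_t$. With $\widetilde X=R_t^*XR_t$ this reads $\widetilde XH_t=H_tX$, that is,
\begin{equation}\label{comm}
 \widetilde X_{jk}=\frac{h_j}{h_k}\,X_{jk}.
\end{equation}
Hence $W=X+\widetilde X$ satisfies
\[
 (H_tX)_{jk}=\frac{h_jh_k}{h_j+h_k}\,W_{jk},\qquad (X^*H_t)_{jk}=\frac{h_jh_k}{h_j+h_k}\,(W^*)_{jk},
\]
the second identity being the adjoint of the first. Inserting both in \eqref{lyap} yields $\Omega=\frac14\Gamma\circ(W-W^*)$. Since $W-W^*=2i(K+R_t^*KR_t)$, this is \eqref{dR}.

Differentiating $H_t^2=\exp(tX^*)\exp(tX)$ gives $\frac{d}{dt}H_t^2=2H_tR_t^*BR_tH_t$. The derivative of the logarithm at $H_t^2$ multiplies the $(j,k)$ entry by the divided difference
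\[
 \frac{\log h_j^2-\log h_k^2}{h_j^2-h_k^2}=\int_0^\infty\frac{d\tau}{(h_j^2+\tau)(h_k^2+\tau)}=\frac{\Delta_{jk}}{h_jh_k}.
\]
As $S_t=\frac12\log H_t^2$, we obtain \eqref{dS}.

The last integral exhibits $\Delta$ as a Gram matrix, and so does $\Gamma_{jk}=4h_jh_k\int_0^\infty\tau e^{-\tau h_j}e^{-\tau h_k}\,d\tau$ for $\Gamma$. Both have unit diagonal, so (M1) and (M2) give the two majorizations in \eqref{speeds}. Finally, $S_t$ is diagonal, and the matrices $\dot S_t$, $R_t^*BR_t$ and $B$ have the same diagonal by \eqref{dS} and \eqref{comm}. This gives the last assertion.
\end{proof}

\subsection{Arbitrary unitarily invariant norms}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:der} and \ref{lem:path} give \eqref{phase}. If $\theta_1,\dots,\theta_n$ are the eigenvalues of $L$, then the singular values of $\log R$ are the numbers $\dist(\theta_j,2\pi\mathbb Z)\le\abs{\theta_j}$. Together with (M3) this shows that
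\[
 \norm{\log R}\le\norm L\le\norm K=\norm{\skw X}.
\]
Likewise $\log H=\int_0^1\dot S_t\,dt\prec B$ by (M1), which is Cohen's theorem, and hence $\norm{\log H}\le\norm{\sym X}$. This proves \eqref{two} and the lower bound in \eqref{classmin}.

To attain the bound, choose $R$ unitarily similar to $R_0$ and diagonal in an orthonormal eigenbasis of $H$. Put $Q=U_pR^*\in\mathcal C(R_0)$. Then $X=\log H+\log R$ is a logarithm of $Q^*Z$, with $\sym X=\log H$ and $\skw X=\log R$.
\end{proof}

\begin{corollary}\label{cor:schatten}
In the setting \eqref{setting},
\begin{align*}
 \norm X_{S_p}^p&\ge\norm{\log H}_{S_p}^p+\norm{\log R}_{S_p}^p &&(2\le p<\infty),\\
 \norm X_{S_p}^2&\ge\norm{\log H}_{S_p}^2+(p-1)\norm{\log R}_{S_p}^2 &&(1\le p\le2).
\end{align*}
For $n\ge2$ the coefficients $1$ and $p-1$ of the remainders cannot be increased uniformly in $Z$.
\end{corollary}

\begin{proof}
For matrices $A,B$ let $M=\frac12(\norm{B+A}_{S_p}^p+\norm{B-A}_{S_p}^p)$. The Clarkson--McCarthy inequality \cite{McCarthy} states that $M\ge\norm B_{S_p}^p+\norm A_{S_p}^p$ for $p\ge2$. The Ball--Carlen--Lieb inequality \cite{BCL} states that $M^{2/p}\ge\norm B_{S_p}^2+(p-1)\norm A_{S_p}^2$ for $1\le p\le 2$. For $B=\sym X$ and $A=\skw X$ we have $B-A=X^*$ and therefore $M=\norm X_{S_p}^p$. Now apply \eqref{two}.

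For sharpness it suffices to take $n=2$ and pad $X$ with zeros. The first inequality is an equality for $X=\diag(1,i)$. For the second, let $X=\varepsilon(D+\eta J)$ with $0<\eta<1$. Its singular values are $\varepsilon(1\pm\eta)$, so
\[
 \norm X_{S_p}^2=2^{2/p}\varepsilon^2\bigl(1+(p-1)\eta^2+O(\eta^4)\bigr),
\]
while $\log H=\varepsilon D+O(\varepsilon^2)$ and $\log R=\varepsilon\eta J+O(\varepsilon^2)$. Let $\varepsilon\to0$ and then $\eta\to0$.
\end{proof}

\subsection{The Hermitian part in the Frobenius norm}
The idea is to compare the curve $S_t$ with a circular arc. We work in the real Euclidean space of Hermitian matrices.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Inequality \eqref{twelve} is trivial for $H=I$, so let $H\neq I$. Put $b=\norm B_F$ and $r(t)=\norm{S_t}_F$. Then $b\ge r(1)>0$. Let $t_0$ be the largest zero of $r$ in $[0,1]$. For $t\in(t_0,1]$ put $E=S_t/r$, and let $\varphi\in[0,\pi]$ be the angle between $E$ and $B$. Since $\exp(t_0X)$ is unitary, $S_{t_0+\tau}=S_\tau=\tau B+O(\tau^2)$. Hence $r\to0$ and $\varphi\to0$ as $t\downarrow t_0$.

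By \eqref{speeds} and (M3),
\[
 \dot r=\ip E{\dot S_t}=b\cos\varphi,\qquad r^2\norm{\dot E}_F^2=\norm{\dot S_t}_F^2-\dot r^2\le b^2\sin^2\varphi .
\]
Wherever $0<\varphi<\pi$, the function $\varphi$ is differentiable and $\abs{\dot\varphi}\le\norm{\dot E}_F$, so that
\begin{equation}\label{angular}
 r\abs{\dot\varphi}\le b\sin\varphi .
\end{equation}
In other words $\abs{\frac{d}{dt}\log\tan(\varphi/2)}\le b/r$, and this is locally bounded on $(t_0,1]$. The set where $0<\varphi<\pi$ is therefore both open and closed in $(t_0,1]$.

If this set is empty, then $\varphi\equiv0$ by continuity, and $r(1)\le b$. Otherwise it is the whole interval. Using \eqref{angular} and $\sin\varphi-\varphi\cos\varphi>0$, we then find
\[
 \frac{d}{dt}\,\frac{r\varphi}{\sin\varphi}
 =b\,\varphi\cot\varphi+r\dot\varphi\,\frac{\sin\varphi-\varphi\cos\varphi}{\sin^2\varphi}
 \le b\,\varphi\cot\varphi+b\,(1-\varphi\cot\varphi)=b .
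\]
In both cases $\varphi(1)<\pi$ and
\[
 r(1)\,\frac{\varphi(1)}{\sin\varphi(1)}\le b .
\]
By the last identity in \eqref{speeds}, both $\log H$ and $R(\log H)R^*$ make the angle $\varphi(1)$ with $B$. Thus $\beta\le2\varphi(1)$. Since $x/\sin x$ increases on $[0,\pi)$, this proves \eqref{arc}. Inequality \eqref{twelve} follows from $(x/\sin x)^2\ge1+x^2/3$ and
\[
 \norm{R\log H-(\log H)R}_F=2r(1)\sin(\beta/2)\le r(1)\beta .
\]

For sharpness fix $\beta_0\in(0,\pi]$ and take $X=\varepsilon D+\frac12\beta_0J$, padded with zeros if $n>2$, with $Z=\exp X$ and $Q=I$. As $\varepsilon\to0$ we have $R_t=\exp(\frac12t\beta_0J)+O(\varepsilon)$, and \eqref{dS} gives
\[
 \log H=\varepsilon\int_0^1\exp(-\tfrac12t\beta_0J)\,D\,\exp(\tfrac12t\beta_0J)\,dt+O(\varepsilon^2).
\]
Conjugation by $\exp(\psi J)$ rotates the plane of traceless real symmetric $2\times2$ matrices through the angle $2\psi$. Hence $\beta\to\beta_0$ and $\norm{\sym X}_F/\norm{\log H}_F\to(\beta_0/2)/\sin(\beta_0/2)$. Letting $\beta_0\to0$ afterwards shows that $\frac1{12}$ is optimal as well.
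\end{proof}

\subsection{The spectral norm}\label{sec:spec}
\begin{proof}[Proof of Theorem \ref{thm:spec}]
Fix $j$, put $a=\alpha_j$ and $\vartheta=\min\{\vartheta_{n+1-j},2\}$, and suppose that $\norm X_2^2<a^2+\vartheta^2$. By \eqref{two} we have $a\le\norm X_2$ and $\vartheta\le\norm X_2$. In particular $a>0$. Choose $\rho$ with $\norm X_2<\rho<\sqrt{a^2+\vartheta^2}$ and put $b=\sqrt{\rho^2-a^2}$, so that $0<b<\vartheta\le2$.

\emph{A scalar inequality.} For $0\le s\le\rho$ let $w(s)=\min\{\pi,\sqrt{\rho^2-s^2}\}$ and $y(s)=\cos w(s)$. The function $y$ is continuously differentiable, with $y'=s\,(\sin w)/w$. Its derivative with respect to the increasing variable $-1/\cosh s$ is
\[
 \frac{\sin w(s)}{w(s)}\cdot s\coth s\cdot\cosh s ,
\]
a product of nonnegative nondecreasing functions of $s$. So $y$ is convex in that variable and lies above its tangent at $s=a$:
\[
 y(s)\ge\gamma-\frac m{\cosh s},\qquad m:=\frac{\sin b}{b}\,a\coth a\,\cosh a>0,\qquad\gamma:=\cos b+\frac m{\cosh a}.
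\]
Since $b<2$ and $a\coth a\ge1$, we have $\gamma\ge\cos b+\frac{\sin b}b\ge\cos2+\frac12\sin2>0$. If $z=s+i\theta$ lies on the circle $\abs z=\rho$, then $\cos\theta\ge y(\abs s)$. The function
\[
 F(z)=\tfrac12(e^z+e^{-\bar z})=e^{i\theta}\cosh s
\]
therefore satisfies
\begin{equation}\label{F}
 \operatorname{Re}F(z)\ge\gamma\abs{F(z)}-m\qquad\text{for }\abs z=\rho .
\end{equation}

\emph{Passage to matrices.} For $\abs z=\rho$ let
\[
 P(z)=\sym\bigl((zI+X)(zI-X)^{-1}\bigr)=(\bar zI-X^*)^{-1}(\rho^2I-X^*X)(zI-X)^{-1}\ge0 .
\]
Below, integrals are taken with respect to normalized arc length on this circle. Expanding $P$ in a geometric series gives $\int z^kP=X^k$ for all $k\ge0$. Hence $\int P=I$ and
\[
 \int FP=\tfrac12\bigl(\exp X+\exp(-X^*)\bigr)=RC,\qquad C:=\tfrac12(H+H^{-1}).
\]
Put $N=\int\abs FP$. Then
\begin{equation}\label{N}
 0\le\int\abs F\,(I-e^{-i\theta}R)^*P\,(I-e^{-i\theta}R)=N+R^*NR-2C .
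\end{equation}
Integrating \eqref{F} against $P$ gives $\sym(RC)\ge\gamma N-mI$. Conjugating by $R$ gives $\sym(CR)\ge\gamma R^*NR-mI$. We add these inequalities and use \eqref{N} and $\gamma>0$ to obtain
\[
 C(\sym R)+(\sym R)C\ge2\gamma C-2mI .
\]
This says that $CY+YC\ge0$ for $Y=\sym R-\gamma I+mC^{-1}$. Testing on the eigenvectors of $Y$ and using that $C$ is positive definite, we see that $Y\ge0$. Thus
\[
 \sym R\ge\gamma I-mC^{-1}.
\]

\emph{Counting eigenvalues.} The matrix $C$ has at least $j$ eigenvalues that are $\ge\cosh a$. By Weyl's monotonicity principle, $\sym R$ has at least $j$ eigenvalues that are $\ge\gamma-m/\cosh a=\cos b$. But $\cos\vartheta_1,\dots,\cos\vartheta_{n+1-j}$ are $n+1-j$ eigenvalues of $\sym R$, and all of them are $\le\cos\vartheta<\cos b$. This contradiction proves \eqref{pair}.

Finally, let $\vartheta_1\le2$. Replace $R$ by a unitarily similar matrix that is diagonal in an eigenbasis of $H$, assigning the angle $\vartheta_{n+1-j}$ to the eigenvector belonging to $\alpha_j$. Then $X=\log H+\log R$ gives equality in \eqref{pair}.
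\end{proof}

\section{The real case on $\SO(n)$}\label{sec:real}
Let $Z\in\GL^+(n,\R)$ and $Q\in\SO(n)$, so that $R=Q^TU_p\in\SO(n)$. Theorems \ref{thm:main} and \ref{thm:sym} together give, for all $\mu,\mu_c\ge0$ and every real or complex logarithm,
\begin{multline}\label{real}
 \mu\norm{\sym\Log Q^TZ}_F^2+\mu_c\norm{\skw\Log Q^TZ}_F^2-\mu\norm{\log H}_F^2\\
 \ge\ \mu_c\norm{\log R}_F^2+\frac\mu{12}\norm{R\log H-(\log H)R}_F^2 .
\end{multline}
For $n=3$ one has $\norm{\log R}_F^2=2\vartheta^2$, where $\vartheta\in[0,\pi]$ is the rotation angle of $R$. So for $\mu_c>0$ the logarithmic energy of \cite{NNF} is globally coercive in this angle, with a constant that does not depend on $Z$.

The constant $\mu_c$ remains optimal over $\R$: if $Z$ has a repeated singular value, rotations $R$ in a corresponding eigenplane of $H$ give equality. The example showing that $\frac1{12}$ is optimal for $\mu_c=0$ was real too. Since $\tr\sym X=\tr\log H$, inequality \eqref{real} also holds when $\sym\Log Q^TZ$ and $\log H$ are replaced by their trace-free parts.

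There is a kinematic reading of \eqref{dR}. In a steady homogeneous flow with velocity gradient $X$, the polar rotation of the deformation gradient $\exp(tX)$ never turns faster than the spin $\skw X$. Steadiness is essential here. Two successive pure stretches have no spin, yet their product has a nontrivial rotation factor unless they commute.

\section{Uniqueness}\label{sec:unique}

\subsection{The weighted family and the Hermitian part}
If $\mu_c>0$, then \eqref{classmin} shows that $U_p$ is the only minimizer of the weighted problem over $\U(n)$, in every unitarily invariant norm. For $\norm{\sym\Log Q^*Z}_F$, inequality \eqref{twelve} and the choice $X=\log H+\log R$ show that the minimizers are exactly those $Q$ for which $Q^*U_p$ commutes with $H$. For $n\le 3$ this case was treated in \cite{NNF}.

\subsection{The minimizers of $\norm{\Log Q^*Z}$}
The trace norm is the decisive case. Note that $\norm X_{S_1}=\norm{\sym X}_{S_1}$ does not force $X$ to be Hermitian, as $X=D+\frac12J$ shows.

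\begin{lemma}\label{lem:trace}
If $Q\ne U_p$, then $\norm X_{S_1}>\norm{\log H}_{S_1}$.
\end{lemma}

\begin{proof}
Let $E$ be the Hermitian unitary matrix that acts as $1$ on the eigenspaces of $H$ with eigenvalue $\ge1$, and as $-1$ on the others. Then
\[
 \norm{\log H}_{S_1}=\int_0^1\tr(E\dot S_t)\,dt,\qquad \tr(E\dot S_t)\le\norm{\dot S_t}_{S_1}\le\norm B_{S_1}\le\norm X_{S_1}.
\]
Suppose that $\norm X_{S_1}=\norm{\log H}_{S_1}$. The integrand is continuous, so it equals $\norm X_{S_1}$ for every $t\in[0,1]$. At $t=0$, where $\dot S_0=B$, this gives $\operatorname{Re}\tr(EX)=\norm{EX}_{S_1}$. By the singular value decomposition, $N=EX$ is then positive semidefinite.

It follows that $X=EN$ has real eigenvalues, namely those of $N^{1/2}EN^{1/2}$, and that $X^*=NE=EXE$. Thus $T=\exp X=RH$ has positive eigenvalues and satisfies $T^*=ETE$. Since $E$ commutes with $H$,
\[
 TT^*=E\,T^*T\,E=EH^2E=H^2=T^*T .
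\]
A normal matrix with positive eigenvalues is positive definite. Hence $R=I$, that is, $Q=U_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Assume \eqref{crit}, let $Q\neq U_p$, and write $s_j=\sigma_j(X)$. Applying \eqref{two} to the Ky Fan norms gives
\[
 d_k:=\sum_{j\le k}(s_j-\alpha_j)\ge0\qquad(k=0,\dots,n),
\]
and $d_n>0$ by Lemma \ref{lem:trace}. Let $\ell$ be the first index with $\alpha_\ell=\alpha_n$. We claim that $d_k>0$ for all $k\ge\ell$. If $d_k=0$ for such a $k$, then $d_{k-1}\ge0$ gives $s_k\le\alpha_k$. Hence $s_j\le\alpha_k=\alpha_j$ for all $j\ge k$, and so $d_n\le0$, which is false.

For small $\varepsilon>0$ the vector $\alpha+\varepsilon e_\ell$ is therefore decreasingly ordered, and its partial sums are at most those of $s$. By Ky Fan's dominance theorem \cite[Thm.~IV.2.2]{Bhatia} and the symmetry of $g$,
\[
 \norm X=g(s)\ge g(\alpha+\varepsilon e_\ell)=g(\alpha+\varepsilon e_n)>g(\alpha)=\norm{\log H}.
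\]
So $Q$ is not a minimizer.

Conversely, suppose that $g(\alpha+\varepsilon e_k)=g(\alpha)$ for some $k$ and some $\varepsilon>0$. Let $u$ be a unit eigenvector of $H$ belonging to $\alpha_k$, and choose $0<\theta<\min\{\varepsilon,\pi\}$. Put $R=\exp(i\theta uu^*)\ne I$. The logarithm $X=\log H+i\theta uu^*$ of $RH$ has the singular values $\alpha_j$ for $j\ne k$, together with $\sqrt{\alpha_k^2+\theta^2}\le\alpha_k+\varepsilon$. Thus $\norm X=\norm{\log H}$, and $Q=U_pR^*$ is a second minimizer. The case $k=n$ shows that \eqref{crit} is necessary.

A strictly monotone norm satisfies \eqref{crit} for every $Z$. If the norm is not strictly monotone, then increasing one coordinate at a time produces $x\ge0$, $k$ and $\varepsilon>0$ with $g(x+\varepsilon e_k)=g(x)$. The preceding construction then applies to $Z=\exp\diag(x)$.
\end{proof}

In particular, $U_p$ is the only minimizer in every Schatten norm with $1\le p<\infty$. In the Ky Fan $k$-norm it is the only minimizer precisely when $\alpha_k=\alpha_n$. This accounts for the examples of non-uniqueness in \cite{NNF,LNN}.

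\section{Conclusion and outlook}
The skew-Hermitian part of any logarithm controls the unitary polar factor in the same way as the Hermitian part controls the positive definite one. As a result, the weighted logarithmic minimization problem is solved exactly on every class $\mathcal C(R_0)$, in all dimensions and for all unitarily invariant norms.

Two questions about the unweighted norm are left open. We expect \eqref{pair} to hold without the truncation at $2$, but our proof needs $\gamma\ge0$, which fails for angles near $\pi$. We also have not decided whether the additive inequality \eqref{additive}, true for $p=2$ and false for $p>2$, holds in the Schatten norms with $1\le p<2$.

\end{document}
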